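\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\M{\mathcal M_0}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Integer zeros and poles]{Integer zeros and poles of solutions of
algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be meromorphic with $\log T(r,f)=o(r)$, and suppose that its
zeros and poles are integers, with counting function $O(r)$. We prove
that $f$ satisfies an algebraic differential equation with coefficients
of characteristic $o(r)$ precisely when its divisor is periodic outside
a set of density zero.
\end{abstract}
\maketitle

\section{Introduction}
Denote by $\M$ the field of all functions $\varphi$ meromorphic in the
plane for which $T(r,\varphi)=o(r)$. A meromorphic function is called
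{\em differentially algebraic} over a field if it solves a nontrivial
algebraic differential equation with coefficients in that field.

If the zeros and poles of $f$ are integers, then the {\em divisor} of
$f$ is the sequence $c\colon\Z\to\Z$, where $c(n)$ is the residue of
$f'/f$ at~$n$. We call $c$ {\em essentially periodic} if it agrees with
a periodic sequence outside a set of density zero. Densities of subsets
of $\Z$ are taken with respect to the intervals $[-t,t]$.

\begin{thm}\label{main}
Let $f$ be a nonconstant meromorphic function whose zeros and poles are
integers. Suppose that
\begin{equation}\label{growth}
N(r,f)+N(r,1/f)=O(r)\quad\text{and}\quad \log T(r,f)=o(r).
\end{equation}
Then $f$ is differentially algebraic over $\M$ if and only if its
divisor is essentially periodic.
\end{thm}

Condition~\eqref{growth} holds for all entire functions of exponential
type and for the gamma function. H\"older~\cite{Hol} proved that
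$\Gamma$ is not differentially algebraic over $\C(z)$, and Bank and
Kaufman~\cite{BK} replaced $\C(z)$ by $\M$. Bank~\cite{Ban77} then asked
how far this property of $\Gamma$ is a consequence of its zeros and
poles. One side of this question is to keep the divisor and to multiply
by a function without zeros and poles. This leads to Bank's conjecture on
the functions $\Gamma e^h$, which is studied
in~\cite{Ban77,Ban80,HN,Sec}. The other side is to decide which divisors
have the same effect as that of~$\Gamma$. Theorem~\ref{main} decides this
for divisors on the integers, under the
restriction~\eqref{growth}. It says nothing about factors $e^h$ of
faster growth.

It turns out that very little of the structure of the divisor of
$\Gamma$ matters. A function which satisfies~\eqref{growth}, and whose
zeros and poles form {\em any} set of positive integers of positive
upper density, is not differentially algebraic over~$\M$. The same is
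true for every set of integers of irrational density, such as the
squarefree integers or a Beatty set $\{\lfloor n\alpha\rfloor:n\in\Z\}$
with irrational $\alpha>1$.

H\"older's theorem has been extended to the solutions of large classes
of linear difference equations by Hardouin and Singer~\cite{HS} and by
Adamczewski, Dreyfus and Hardouin~\cite{ADH}. In these results, as in
those of H\"older and of Bank and Kaufman, a difference equation is
given in advance. None is given in Theorem~\ref{main}, and most of the
work consists in extracting an approximate one from the differential
equation. In this respect the theorem is closer to Szeg\H{o}'s
theorem~\cite{Sze} on power series with finitely many distinct
coefficients.

For equations with rational coefficients more can be said about the
exceptional set.

\begin{thm}\label{rat}
Let $f$ be a nonconstant meromorphic function of finite order whose zeros
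and poles are integers and whose divisor $c$ is bounded. Suppose that $f$
is differentially algebraic over $\C(z)$. Then there is a periodic
sequence $p$ such that $E=\{n:c(n)\neq p(n)\}$ satisfies
\begin{equation}\label{unif}
\max_{x\in\Z}\#\bigl(E\cap[x,x+L)\bigr)=o(L)
\end{equation}
as $L\to\infty$. Moreover, $E$ is not the set of primes.
\end{thm}

In particular, the canonical product formed with the primes is not
differentially algebraic over $\C(z)$. The set $E$ may well be
infinite, since the zeros of $\sin(\pi\sqrt z)/\sqrt z$ are the positive
squares. We do not determine exactly which sets $E$ occur.

The central step is Lemma~\ref{rec}. If two divisors agree on a long
interval, then the difference of the associated partial fraction series
is small, and it varies slowly on most of the middle part of that
interval. A differential equation of least degree cannot have two such
solutions. We combine this with Furstenberg's method~\cite{Fur} of
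attaching invariant measures to a sequence, and with a quantitative form
of Ostrowski's proof~\cite{Ost} of H\"older's theorem. Passing to limits
of solutions of a fixed equation is a device used by Boshernitzan and
Rubel~\cite{BR}. The statement on the primes depends on the
Maynard--Tao theorem (Lemma~\ref{mt}). For Nevanlinna theory and its
notation we refer to~\cite{Hay}.

\section{Lemmas}
The meromorphic functions which are differentially algebraic over $\C$,
over $\C(z)$ or over $\M$ form a differential field, and this field
contains every meromorphic function which is differentially algebraic
over it; see~\cite[Chapter~14]{Lai}. In particular, $\C$ and $\C(z)$
give the same field. If $Q$ is a polynomial in $y_0,\dots,y_d$, we write
$Q[u]=Q(u,u',\dots,u^{(d)})$. The letter $C$ denotes positive constants
which may change from line to line.

For $K\in\N$ let $X_K$ be the set of all $b\colon\Z\to\Z$ such that
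\[
\sum_{|n|\leq t}|b(n)|\leq K(2t+1)\quad\text{for } t=0,1,2,\dots,
\]
and let $X=\bigcup_K X_K$. Each $X_K$ is a compact subset of $\Z^\Z$ in
the product topology. For $b\in X$ we put
\[
U_b(z)=\sum_{n\in\Z}\frac{b(n)}{(z-n)^2}.
\]
The shift $\sigma$, given by $(\sigma b)(n)=b(n+1)$, maps $X$ onto itself,
and $U_{\sigma^nb}(z)=U_b(z+n)$.

\begin{la}\label{basic}
Let $b\in X_K$ and $j\geq0$.

{\rm (a)} If $D\geq2$ and $b(n)=0$ for $|n|<D$, then
$|U_b^{(j)}(z)|\leq C/D$ for $|z|\leq D/2$, where $C$ depends only on $K$
and~$j$. Hence $U_{b_k}-U_b\to0$ locally uniformly whenever $b_k\to b$
in~$X_K$.

{\rm (b)} We have $m(r,U_b^{(j)})=O(\log r)$. If $0<\eta<1$ and at most
$\eta r$ integers $n\in[-r,r]$ satisfy $b(n)\neq0$, then
\[
T(r,U_b^{(j)})\leq 2(j+2)\,\eta r\log\frac e\eta+O(\log r).
\]
\end{la}
{\em Proof}.
Summation over dyadic blocks gives
\begin{equation}\label{tail}
\sum_{|n|\geq D}\frac{|b(n)|}{n^2}\leq\frac{10K}{D}.
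\end{equation}
This shows that the series $U_b$ converges, and it yields~(a). Splitting
the series at $|n|=2r$ we see that
$|U_b^{(j)}(z)|\leq C(r|\im z|^{-j-2}+1)$ for $|z|=r\geq1$, which gives
the first claim in~(b). The second one follows since the poles have
multiplicity $j+2$ and
$\sum_{1\leq n\leq\eta r}\log(r/n)\leq\eta r\log(e/\eta)$.\qed

\medskip
The next lemma allows us to work with $U_c$ in place of~$f$.

\begin{la}\label{red}
Let $f$ be as in Theorem~{\rm\ref{main}}, with divisor $c$. Then $c\in X$,
and $f$ is differentially algebraic over $\M$ if and only if $U_c$ is.
If $f$ has finite order, the same holds with $\C(z)$ in place of~$\M$.
\end{la}
{\em Proof}.
The first condition in~\eqref{growth} gives $c\in X$. The function
$g=(f'/f)'+U_c$ is entire. By Lemma~\ref{basic} and the lemma on the
logarithmic derivative, $T(r,g)=O(\log T(r,f)+\log r)$ outside a set of
finite measure. As $T(r,g)$ increases, it is
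$O(\log T(2r,f)+\log r)$ for all large~$r$. Thus $g\in\M$, and $g$ is a
polynomial if $f$ has finite order. It remains to note that $f$ is
differentially algebraic if and only if $(f'/f)'$ is.\qed

\medskip
We say that a meromorphic function $\varphi$ is {\em $\varepsilon$-flat}
at $n\in\Z$ if it has no zeros or poles in the disc $|z-n|\leq1$ and
\[
\left|\frac{\varphi(n+z)}{\varphi(n)}-1\right|\leq\varepsilon
\quad\text{for } |z|\leq1.
\]

\begin{la}\label{flat}
Let $L_k\to\infty$ and let $\varphi_k\not\equiv0$ be meromorphic for
$|z|\leq2L_k$. Suppose that the number of zeros and poles of $\varphi_k$
in this disc, counted with multiplicity, is $o(L_k)$, and that
\[
m(2L_k,\varphi_k)+m(2L_k,1/\varphi_k)=o(L_k).
\]
Then, for each $\varepsilon>0$, the function $\varphi_k$ is
$\varepsilon$-flat at all but $o(L_k)$ integers in $[-L_k,L_k]$.
In particular, every nonzero $\varphi\in\M$ is $\varepsilon$-flat outside
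a set of density zero.
\end{la}
{\em Proof}.
We begin with a classical weak type estimate; cf.~\cite{Loo}. Let
$G(z)=\sum_{j=1}^N1/(z-a_j)$, where $\im a_j\leq0$ for all $j$, and let
$\lambda>0$. The function $h=iG$ has positive real part in the upper
half-plane. Hence $w=\re(h/(h+\lambda))$ is positive, bounded and
harmonic there, and $w\geq\frac12$ where $|h|\geq\lambda$. Since
$yw(iy)\to N/\lambda$ as $y\to\infty$, Poisson's formula gives
$\int_\R w(x)\,dx=\pi N/\lambda$. Therefore
\begin{equation}\label{weak}
\operatorname{meas}\{x\in\R:|G(x)|\geq\lambda\}\leq\frac{2\pi N}{\lambda}.
\end{equation}
By symmetry this also holds if $\im a_j\geq0$ for all~$j$.

Now let $a_1,\dots,a_\nu$ be the zeros and poles of $\varphi_k$ in
$|z|<2L_k$, so that $\nu=o(L_k)$. The differentiated Poisson--Jensen
formula shows that
\[
\frac{\varphi_k'(z)}{\varphi_k(z)}=S(z)+o(1),
\quad\text{where}\quad S(z)=\sum_{j=1}^\nu\frac{\pm1}{z-a_j},
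\]
uniformly for $|z|\leq\frac32L_k$. We fix $\lambda>0$ and discard three
sets of integers.

First we discard the at most $5\nu$ integers whose distance from some
$a_j$ is less than~$2$. For the other $n$ we have
\[
|S'(z)|\leq\tau(n):=4\sum_{j=1}^\nu|n-a_j|^{-2}\quad\text{for }|z-n|\leq1,
\]
and the sum of $\tau(n)$ over these $n$ is at most $C\nu$. Next we
discard the at most $C\nu/\lambda$ integers with $\tau(n)>\lambda$.
Finally we discard those $n$ for which $|S|\geq4\lambda$ throughout
$[n,n+1]$. Splitting $S$ into four sums to which~\eqref{weak} applies, we
see that there are at most $2\pi\nu/\lambda$ of them.

Altogether $o(L_k)$ integers have been discarded. If $n\in[-L_k,L_k]$
remains and $k$ is large, then $|\varphi_k'/\varphi_k|\leq7\lambda$ for
$|z-n|\leq1$. For small $\lambda$ this implies that $\varphi_k$ is
$\varepsilon$-flat at~$n$.\qed

\medskip
To apply this to $U_b$ we need a lower bound. It comes from the
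two-constants theorem, in the spirit of the estimates of Borwein,
Erd\'elyi and K\'os~\cite{BEK} for polynomials with restricted
coefficients. Here it is important that $b$ has integer values.

\begin{la}\label{lower}
Let $K\in\N$ and $s\geq0$. Let $b\in X_K$ be nonzero and let
$D=\min\{|n|:b(n)\neq0\}$. If $D$ is large in terms of $K$ and $s$, then
\[
\max_{|z|\leq D/8}\log|U_b^{(s)}(z)|\geq-CD^{8/9}\log D,
\]
where $C$ depends only on $K$ and~$s$.
\end{la}
{\em Proof}.
Replacing $z$ by $-z$ if necessary, we may assume that $b(D)\neq0$. Put
$V=U_b^{(s)}$, $\rho=D^{-3/5}$ and $v=D-\rho$. At the point $z_1=v-\rho$
the term with $n=D$ in the series for $V$ has modulus at least
$(2\rho)^{-2}=\frac14D^{6/5}$. The other poles have distance at least $1$
from $z_1$, so that by~\eqref{tail} their total contribution is $O(D)$.
Hence $|V(z_1)|\geq1$ for large~$D$.

Consider the sector
\[
\Omega=\left\{v-\zeta:0<|\zeta|<v,\ |\arg\zeta|<\tfrac{9\pi}{10}\right\}.
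\]
For $z\in\overline\Omega$ we have $\re z\geq0$ and $|z|\leq2D$, and
$|z-n|\geq\rho\sin(\pi/10)$ for all $n\geq D$. Using~\eqref{tail} again,
we obtain $\log|V|\leq C\log D$ in $\overline\Omega$.

The boundary arc $\gamma=\{v-ve^{i\theta}:|\theta|\leq\frac18\}$ lies in
the disc $|z|\leq D/8$. The map $v-\zeta\mapsto(\zeta/v)^{5/9}$ takes
$\Omega$ onto the right half of the unit disc. It takes $\gamma$ onto a
fixed arc with midpoint $1$, and $z_1$ to the point
$t=(\rho/v)^{5/9}\geq D^{-8/9}$. By reflection in the imaginary axis, the
harmonic measure of this arc at $t$ is at least $t/C$ for
$t\leq\frac12$. So the harmonic measure $\omega$ of $\gamma$ at $z_1$
satisfies $\omega\geq D^{-8/9}/C$. The two-constants theorem yields
\[
0\leq\log|V(z_1)|\leq\omega\max_\gamma\log|V|+C\log D,
\]
and the lemma follows.\qed

\begin{la}\label{rec}
Let $b\in X_K$. Suppose that for each $m\in\N$ the set
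\[
R_m=\{n\in\Z:\sigma^nb\in X_K\text{ and }b(n+j)=b(j)\text{ for }|j|\leq m\}
\]
has positive lower density. If $U_b$ is differentially algebraic over
$\C$, then $b$ is periodic.
\end{la}
{\em Proof}.
Among all nonzero polynomials $Q$ with constant coefficients for which
$Q[U_b]=0$ we choose one of least total degree. We write
$Q_j=\partial Q/\partial y_j$ and denote by $s$ the least index such that
$y_s$ occurs in~$Q$. Then $Q_s[U_b]\not\equiv0$ by minimality.

Suppose that $b$ is not periodic. Choose $n_k\in R_k\setminus\{0\}$ and put
$e_k=\sigma^{n_k}b-b$. Then $e_k\in X_{2K}$ is nonzero, and
$D_k=\min\{|n|:e_k(n)\neq0\}$ tends to~$\infty$. Let $V_k=U_{e_k}^{(s)}$.
By Lemma~\ref{basic} we have $|V_k(z)|\leq C/D_k\leq1$ for
$|z|\leq D_k/2$ and large~$k$. By Lemma~\ref{lower} there is a point
$z_k$ with $|z_k|\leq D_k/8$ and $-\log|V_k(z_k)|=o(D_k)$. We apply the
Poisson--Jensen formula at $z_k$ in the discs of radii $D_k/2$ and
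$D_k/4$ about~$0$. It shows that $V_k$ has $o(D_k)$ zeros in
$|z|\leq D_k/4$ and that $m(D_k/4,1/V_k)=o(D_k)$. Thus Lemma~\ref{flat}
applies to $V_k$, with $L_k=D_k/8$.

Since $R_m$ has positive lower density, for each $m$ and all large $k$
it contains an integer of $[-L_k,L_k]$ at which $V_k$ is $1/m$-flat.
After passing to a subsequence we therefore find integers $x_k$ such
that $\sigma^{x_k}b\to b$ in $X_K$, $V_k(x_k)\to0$, and
\[
\frac{V_k(x_k+z)}{V_k(x_k)}\to1
\]
uniformly for $|z|\leq1$. Fix $z$ with $0<|z|<1$. Then
$V_k^{(j)}(x_k+z)/V_k(x_k)\to0$ for $j\geq1$, and
$U_b^{(j)}(x_k+z)\to U_b^{(j)}(z)$ for $j\geq0$.

The function $U_b+U_{e_k}$ is a translate of $U_b$, so that
$Q[U_b+U_{e_k}]=0$. Taylor's formula now gives
\[
0=\sum_{j\geq s}Q_j[U_b](x_k+z)\,V_k^{(j-s)}(x_k+z)
+O\left(|V_k(x_k)|^2\right).
\]
Dividing by $V_k(x_k)$ and letting $k\to\infty$ we obtain
$Q_s[U_b](z)=0$. As $z$ was arbitrary, this is a contradiction.\qed

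\medskip
For $c\in X$ and $t\in\N$ we define a probability measure on $\Z^\Z$ by
\[
\mu_t=\frac1{2t+1}\sum_{|n|\leq t}\delta_{\sigma^nc}.
\]

\begin{la}\label{meas}
Let $c\in X$ and suppose that $U_c$ is differentially algebraic
over~$\M$. Then every sequence $t_k\to\infty$ has a subsequence along
which $\mu_{t_k}$ converges weakly to a probability measure. Every such
limit is concentrated on the countable set of periodic sequences.
\end{la}
{\em Proof}.
Let $c\in X_{K_0}$ and $|n|\leq t$. If $u\geq t$, then the mean of $|c|$
over $[n-u,n+u]$ is at most $2K_0$. If $u<t$, then this mean involves
only the restriction of $c$ to $[-2t,2t]$. The Hardy--Littlewood maximal
inequality thus shows that
\begin{equation}\label{tight}
\mu_t(X_K)\geq1-C/K
\end{equation}
for $K>2K_0$, with $C$ independent of $t$ and~$K$. So the measures
$\mu_t$ form a tight family, which proves the first claim.

Let $\mu_{t_k}\to\mu$. Then $\mu$ is invariant under~$\sigma$. Fix
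$K>2K_0$. Along a subsequence the restrictions of the $\mu_{t_k}$ to
$X_K$ converge to a measure $\nu\leq\mu$. Its support $Y\subset X_K$
satisfies $\mu(Y)\geq1-C/K$ by~\eqref{tight}.

We claim that $U_b$ is differentially algebraic over $\C$ for all
$b\in Y$. Let $P[U_c]=0$, and let $\varphi_1,\dots,\varphi_l\in\M$ be the
nonzero coefficients of~$P$. For each $m$, the integers $n$ for which
$\sigma^nc$ lies in $X_K$ and agrees with $b$ on $[-m,m]$ form a set of
positive upper density. By Lemma~\ref{flat} this set contains an integer
$n_m$ at which all $\varphi_j$ are $1/m$-flat. Along a subsequence the
functions
\[
\frac{\varphi_j(n_m+z)}{\max_i|\varphi_i(n_m)|}
\]
converge for $|z|\leq1$ to constants, not all of them zero. Moreover,
$U_c(n_m+z)\to U_b(z)$ by Lemma~\ref{basic}. Passing to the limit in
$P[U_c](n_m+z)=0$ proves the claim.

By Birkhoff's ergodic theorem, $\mu$-almost every point of a measurable
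set returns to this set with positive frequency. We apply this to the
countably many sets obtained from $X_K$ by prescribing finitely many
terms. It follows that almost every $b\in Y$ satisfies the hypotheses of
Lemma~\ref{rec} and hence is periodic. Letting $K\to\infty$ completes the
proof.\qed

\medskip
Our last lemma is the theorem of Maynard~\cite{May} and Tao, in the form
due to Granville~\cite{Gra} and stated in~\cite[\S1]{BFT}.

\begin{la}\label{mt}
For each $m\geq2$ there exists $k\in\N$ with the following property. Let
$W\in\N$ and let $l_1,\dots,l_k$ be distinct integers such that no prime
divides $\prod_j(Wx+l_j)$ for all $x\in\Z$. Then there are infinitely
many $x\in\N$ for which at least $m$ of the numbers $Wx+l_j$ are prime.
\end{la}

\section{Proof of Theorem~\ref{main}}
In view of Lemma~\ref{red} it suffices to prove the following statement
for all $c\in X$:
\begin{equation}\label{star}
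\begin{gathered}
\text{$U_c$ is differentially algebraic over $\M$}\\
\text{if and only if $c$ is essentially periodic.}
\end{gathered}
\end{equation}
If $p$ has period $M$, then
\[
U_p(z)=\frac{\pi^2}{M^2}\sum_{j=0}^{M-1}\frac{p(j)}{\sin^2(\pi(z-j)/M)}
\]
is differentially algebraic over~$\C$. If $c=p$ outside a set of density
zero, then $U_{c-p}\in\M$ by Lemma~\ref{basic}. This proves one
implication.

Suppose now that $U_c$ satisfies an equation of order $d$ with
coefficients in~$\M$. Let $t_k\to\infty$ be a sequence of positive
integers. By Lemma~\ref{meas} we may pass to a subsequence such that
$\mu_{t_k}\to\mu$ and $\mu_{2t_k}\to\mu'$, with $\mu$ and $\mu'$
concentrated on periodic sequences. For two sequences $b$ and $b'$ we put
\[
\Delta(b,b')=\limsup_{k\to\infty}
\frac{\#\{|n|\leq t_k:b(n)\neq b'(n)\}}{2t_k+1}.
\]
Our first aim is to show that
\begin{equation}\label{inf}
\inf\{\Delta(c,p):p\text{ periodic}\}=0.
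\end{equation}

For a meromorphic function $\varphi$ let
\[
\|\varphi\|=\sup_{0<\theta<2}\ \limsup_{k\to\infty}
\frac{T(\theta t_k,\varphi)}{t_k}.
\]
We call this the {\em size} of~$\varphi$. The sizes of $\varphi+\psi$ and
$\varphi\psi$ are at most $\|\varphi\|+\|\psi\|$, we have
$\|1/\varphi\|=\|\varphi\|$, and the elements of $\M$ have size~$0$. For
fixed $M\in\Z$ and $\lambda>1$, the Ahlfors--Shimizu form of the
characteristic shows that
$T(r,\varphi(\cdot+M))\leq T(\lambda r,\varphi)+O(1)$. Hence translation
does not change the size.

For $M\in\N$ put $W_M=U_{\sigma^Mc-c}$, so that
\[
U_c(z+M)=U_c(z)+W_M(z).
\]
The proportion of the integers $|n|\leq2t_k$ with $c(n+M)\neq c(n)$ tends
to $\mu'\{b:b(M)\neq b(0)\}$. This number tends to $0$ as $M$ runs through
the factorials, because $\mu'$ is concentrated on periodic sequences.
By Lemma~\ref{basic}, for each $\eta>0$ there is thus an $M$ such that
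\begin{equation}\label{small}
\|W_M^{(j)}\|\leq\eta\quad\text{for }0\leq j\leq d.
\end{equation}

We order the monomials in $y_0,\dots,y_d$ first by total degree and then
lexicographically. Call a monomial {\em admissible} if for every $\eta>0$
it is the leading monomial, with coefficient $1$, of a polynomial $P$
which satisfies $P[U_c]=0$ and has meromorphic coefficients of size at
most~$\eta$. By hypothesis there is an admissible monomial. Let
$y^\alpha$ be the smallest one. Clearly $y^\alpha\neq1$. There are only
finitely many smaller monomials, and division by the leading coefficient
at most doubles the bound for the sizes. Hence there exists $\eta_0>0$
such that $R[U_c]\not\equiv0$ for every nonzero polynomial $R$ whose
monomials are smaller than $y^\alpha$ and whose coefficients have size at
most~$\eta_0$.

Given $\eta>0$, choose $P$ as in the definition of admissibility of
$y^\alpha$, and choose $M$ according to~\eqref{small}. Put
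\[
P^*(z;y_0,\dots,y_d)=
P\left(z+M;\,y_0+W_M(z),\dots,y_d+W_M^{(d)}(z)\right),
\]
where the first argument is that of the coefficients. Then $P^*[U_c]=0$,
and the leading term of $P^*$ is again $y^\alpha$. The coefficients of
$P^*-P$ have size at most $C\eta$, where $C$ depends only on $d$
and~$\alpha$. If $\eta$ is so small that $C\eta\leq\eta_0$, it follows that
$P^*=P$.

Let $y^\beta$ be a monomial obtained from $y^\alpha$ by deleting one
factor. Applying the partial derivative $\partial^\beta/\partial y^\beta$
to $P$ we obtain a polynomial
\[
\Lambda=a+\sum_{j=0}^l a_jy_j,\quad\text{where } a_l\not\equiv0
\text{ and } l\leq d,
\]
whose coefficients have size at most~$\eta$. Partial derivatives with
respect to the $y_j$ commute with the operation $P\mapsto P^*$, so that
$\Lambda^*=\Lambda$. Consequently $a_l$ and $F=\Lambda[U_c]$ have
period~$M$.

Call $n\in\Z$ {\em regular} if it is not a pole of any of the functions
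$a,a_0,\dots,a_l,1/a_l$. For regular $n$ the coefficient of $(z-n)^{-l-2}$
in the Laurent series of $F$ at $n$ equals
\[
(-1)^l(l+1)!\,a_l(n)\,c(n).
\]
Thus $c(n)=c(n')$ whenever $n$ and $n'$ are regular and congruent
modulo~$M$. In other words, $c$ agrees with a periodic sequence $p$ at
all regular integers. Since
$n(t,\varphi)\log\frac32\leq T(\frac32t,\varphi)$ for $t\geq1$, we have
$\Delta(c,p)\leq C\eta$, with $C$ depending only on~$d$. This
proves~\eqref{inf}.

Next we show that the infimum in~\eqref{inf} is attained. There is a
periodic sequence $b$ with $\kappa:=\mu(\{b\})>0$. Let $p$ be any periodic
sequence, let $N$ be a common period of $b$ and $p$, and put
$\delta=\min_j\Delta(\sigma^jb,p)$. Consider the integers $|n|\leq t_k$
such that $c(n+i)=b(i)$ for $0\leq i<N$. Their proportion is at least
$\kappa-o(1)$. For each of them, $c$ and $p$ differ at no fewer than
$N\delta$ points of the interval $[n,n+N)$. No integer lies in more than
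$N$ of these intervals, and so $\kappa\delta\leq\Delta(c,p)$. Hence
\[
\min_j\Delta(c,\sigma^jb)\leq\left(1+\frac1\kappa\right)\Delta(c,p).
\]
As $b$ has only finitely many distinct shifts, \eqref{inf} yields
$\Delta(c,\sigma^jb)=0$ for some~$j$.

We have shown that every sequence $t_k\to\infty$ has a subsequence along
which $c$ differs from a periodic sequence at only $o(t_k)$ points of
$[-t_k,t_k]$. Fix a periodic sequence $p$ which arises in this way, and put
\[
\rho(t)=\frac{\#\{|n|\leq t:c(n)\neq p(n)\}}{2t+1}.
\]
Then $\liminf\rho(t)=0$ and $\rho(t+1)-\rho(t)\to0$. So the limit points of
$\rho(t)$ form an interval containing~$0$. On the other hand, by what was
just shown, each limit point is the density of the set where $p$ differs
from some periodic sequence, and hence is rational. Therefore
$\rho(t)\to0$, which means that $c$ is essentially periodic.\qed

\section{Proof of Theorem~\ref{rat}}
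By Theorem~\ref{main} there is a periodic sequence $p$ such that the
support $E$ of the bounded sequence $e=c-p$ has density zero. By
Lemma~\ref{red} the function $U_e=U_c-U_p$ is differentially algebraic
over~$\C$. So $Q[U_e]=0$ for some nonzero $Q\in\C[y_0,\dots,y_d]$.
Lemma~\ref{basic} shows that
\begin{equation}\label{lim}
Q[U_b]=0\quad\text{for every pointwise limit $b$ of shifts of $e$.}
\end{equation}

Suppose that~\eqref{unif} fails. Then there are an irrational
$\varepsilon>0$ and integers $a_k$ and $L_k\to\infty$ such that
$[a_k,a_k+L_k)$ contains at least $2\varepsilon L_k$ points of~$E$. The
function
\[
x\mapsto\#\bigl(E\cap[a_k,x)\bigr)-\varepsilon(x-a_k),
\]
defined for integers $x\geq a_k$, tends to $-\infty$. Let it attain its
maximum at~$x_k$. This maximum is at least $\varepsilon L_k$, so that
$x_k-a_k\to\infty$. For integers $t$ with $0\leq t\leq x_k-a_k$ we have
\[
\#\bigl(E\cap[x_k,x_k+t)\bigr)\leq\varepsilon t
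\leq\#\bigl(E\cap[x_k-t,x_k)\bigr).
\]
Let $b$ be a limit point of the sequence $(\sigma^{x_k}e)$. For every
$t\in\N$, the support of $b$ has at most $\varepsilon t$ points in $[0,t)$
and at least $\varepsilon t$ points in $[-t,0)$. But $b$ is essentially
periodic by~\eqref{lim} and~\eqref{star}, so that its support has the same
rational density on both half-lines. This density must be $\varepsilon$,
a contradiction.

Suppose finally that $E$ is the set of primes. Let $k$ be given by
Lemma~\ref{mt} for $m=d+2$, and let $h_1,\dots,h_k$ be distinct nonzero
multiples of~$k!$. We isolate a cluster of primes as in~\cite[\S2]{BFT}.
Let $L\geq\max_j|h_j|$. To the integers $t\in[-L,L]$ other than the $h_j$
we assign distinct primes $q_t>2L$. Let $W$ be the product of the $q_t$,
and choose $a\in\Z$ with $a+t\equiv0\pmod{q_t}$ for all these~$t$.

No $q_t$ divides any of the numbers $Wx+a+h_j$, because
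$0<|h_j-t|<q_t$. Modulo any other prime $q$, the polynomial
$\prod_j(Wx+a+h_j)$ has one root if $q\leq k$, and at most $k$ roots if
$q>k$. Hence Lemma~\ref{mt} applies. It gives an integer $n=Wx+a$ such
that at least $m$ of the numbers $n+h_j$ are prime, while the interval
$[n-L,n+L]$ contains no primes besides these. Letting $L\to\infty$ and
using~\eqref{lim}, we obtain
\[
Q\Biggl[\,\sum_{j=1}^k\frac{\beta_j}{(z-h_j)^2}\Biggr]=0
\]
for some vector $\beta=(\beta_1,\dots,\beta_k)$ whose entries are values
of $e$, at least $m$ of them nonzero. At $z=0$ this reads
\begin{equation}\label{power}
Q(S_0,\dots,S_d)=0,\quad\text{where}\quad
S_i=(i+1)!\sum_{j=1}^k\beta_jh_j^{-i-2}.
\end{equation}

There are only finitely many possible vectors $\beta$, and the points
$(h_1,\dots,h_k)$ under consideration are Zariski dense in~$\C^k$. So for
one such $\beta$ the relation~\eqref{power} holds identically in
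$h_1,\dots,h_k$. Choose $d+1$ of the variables $h_j$ with $\beta_j\neq0$.
The Jacobian of $S_0,\dots,S_d$ with respect to these variables is a
nonzero multiple of a Vandermonde determinant. Hence $S_0,\dots,S_d$ are
algebraically independent, and $Q=0$. This contradiction completes the
proof.\qed

\end{document}
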